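\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jy}{\langle y\rangle}
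\allowdisplaybreaks

\begin{document}
\title{Non-uniqueness and blow-up for the Oldroyd-B model\\ with stress diffusion in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the large-data Cauchy problem for the three-dimensional compressible Oldroyd-B model with stress diffusion, with or without viscosity and with no external force. Near an equilibrium there is a unique global strong solution. We show that both uniqueness and global regularity fail in general. First, for a linear polymer pressure, we construct initial data with uncountably many finite-energy solutions, each of which is strong for $t>0$, has no vacuum and satisfies the energy identity. Such data approximate any smooth data, and the same holds for the classical incompressible model. The proof rests on the instability of an explicit self-similar stress field and uses no numerical computation. Second, we construct smooth solutions whose density becomes infinite in finite time. This covers all adiabatic exponents in the inviscid case, and monatomic and diatomic gases, among others, in the viscous case.
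\end{abstract}

\noindent\textbf{Key Words:} Compressible Oldroyd-B model; stress diffusion; non-uniqueness; blow-up.

\medskip
\noindent\textbf{AMS Subject Classification 2020:} 76A10, 76N10, 35A02, 35B44.

\section{Introduction}
The Oldroyd-B model describes a dilute solution of Hookean dumbbells in a Newtonian solvent. Its compressible version was derived from kinetic theory by Barrett, Lu and S\"uli \cite{BLS}. In $\R^3\times(0,T]$ it reads
\begin{equation}\label{OB}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)-\cL u=\dv\big(\T-(kL\eta+\fz\eta^2)\I\big),\\
&\eta_t+\dv(\eta u)=\varepsilon\Delta\eta,\\
&\T_t+\dv(u\T)-(\nabla u\,\T+\T\nabla^Tu)=\varepsilon\Delta\T+\kappa(k\eta\I-\T).
\end{aligned}\right.
\end{equation}
Here $\rho$ and $u$ are the density and the velocity of the fluid, $(\nabla u)_{ij}=\partial_ju_i$, $\eta$ is the polymer number density, and the extra stress $\T$ is symmetric and positive definite. The pressure is $P(\rho)=a\rho^\gamma$, and $\cL=\mu\Delta+(\mu+\nu)\nabla\dv$. We assume that
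\[
a,\ \varepsilon,\ k,\ \kappa>0,\qquad \gamma>1,\qquad L\ge1,\qquad \fz\ge0,
\]
and that either $\mu>0$, $2\mu+3\nu\ge0$ (the viscous case) or $\mu=\nu=0$ (the inviscid case). The relaxation rate $\kappa$ is written $A_0/(2\lambda)$ in \cite{BLS,LWW}. The term $\fz\eta^2$ models interactions between polymers, so $\fz=0$ corresponds to an ideal solution. At infinity, $(\rho,u,\eta,\T)$ tends to an equilibrium $(\tilde\rho,0,\tilde\eta,k\tilde\eta\I)$ with $\tilde\rho,\tilde\eta>0$. We also consider the incompressible model
\begin{equation}\label{IOB}
\left\{
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla\pi-\mu\Delta u=\dv\T,\qquad \dv u=0,\\
&\T_t+u\cdot\nabla\T-(\nabla u\,\T+\T\nabla^Tu)=\varepsilon\Delta\T+\kappa(k\tilde\eta\I-\T),
\end{aligned}\right.
\end{equation}
with $\mu\ge0$. For \eqref{IOB} we use the conventions $\rho\equiv1$, $\eta\equiv\tilde\eta$, $L=1$ and $\fz=0$.

For incompressible fluids without stress diffusion, Guillop\'e and Saut \cite{GS} obtained global strong solutions with small data, and Lions and Masmoudi \cite{LM} obtained global weak solutions of the corotational model. With stress diffusion and viscosity, the two-dimensional problem has global weak solutions (Barrett and Boyaval \cite{BB}) and global strong solutions (Constantin and Kliegl \cite{CK}) for large data. In three dimensions, Bathory, Bul\'i\v{c}ek and M\'alek \cite{BBM} constructed weak solutions of a model with a modified free energy. For the inviscid model we refer to Elgindi and Rousset \cite{ER} and Elgindi and Liu \cite{EL}.

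For the compressible system \eqref{OB}, global finite-energy weak solutions were constructed in two dimensions in \cite{BLS}. Lu and Zhang \cite{LZ} studied local strong solutions, weak-strong uniqueness and blow-up criteria. In $\R^3$, data close to the equilibrium in $H^3$ give a unique global strong solution. This was proved by Wang and Wen \cite{WW} in the viscous case and by Liu, Wang and Wen \cite{LWW} in the inviscid case. Global existence for large data in three dimensions is listed as open in \cite{LWW}.

The negative results that we know for viscoelastic fluids concern other models or larger classes of solutions. Wang, Boyaval and Hu \cite{WBH} proved breakdown of smooth solutions for a compressible model without stress diffusion. Li, Qu, Zeng and Zhang \cite{LQZZ} used convex integration to obtain non-unique distributional solutions of a compressible model without diffusion or relaxation; no energy inequality is imposed on these solutions. Much more is known for Newtonian fluids. Jia and \v{S}ver\'ak \cite{JS} reduced non-uniqueness of Leray solutions to a spectral instability of self-similar solutions. Albritton, Bru\'e and Colombo \cite{ABC}, building on Vishik \cite{V}, carried out this program with an external force. For the unforced equations, see the computer-assisted proof of Hou, Wang and Yang \cite{HWY} and the recent construction \cite{HQSZ}. Imploding solutions of the compressible Euler and Navier--Stokes equations were found by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}; see also \cite{BCG,CGSS,SWWZ}. These Newtonian flows do not give solutions of \eqref{OB} or \eqref{IOB} when polymers are present, because a deformation of the fluid creates stress.

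In this paper we show that neither the uniqueness nor the global regularity proved in \cite{WW,LWW} extends to general data.

\subsection{Reformulation of the problem}
Rescaling $x$, $u$, $\T$ and the constants, we may assume that $\varepsilon=1$. Set
\[
\alpha=\frac{\gamma-1}2,\quad \sigma=\frac{\sqrt{P'(\rho)}}{\alpha},\quad q=kL\eta,\quad M=\T-q\I,\quad V=(\sigma,u),\quad Z=(q,M),\quad c=\frac{\kappa(L-1)}{2L},
\]
and let $\tilde V$, $\tilde Z$ be the equilibrium values of $V$, $Z$. For $\rho>0$, the system \eqref{OB} is equivalent to
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&V_t+\cQ(V,V)=\big(0,\ \rho^{-1}(\cL u+\dv M-\fz\nabla\eta^2)\big),\\
&Z_t=\Delta Z+\cB(u,Z)-\cK(Z-\tilde Z),
\end{aligned}\right.
\end{equation}
where
\begin{align*}
\cQ(V_1,V_2)&=\big(u_1\cdot\nabla\sigma_2+\alpha\sigma_1\dv u_2,\ u_1\cdot\nabla u_2+\alpha\sigma_1\nabla\sigma_2\big),\\
\cB(u,Z)&=(\cB_1,\cB_2)=\big(-\dv(qu),\ -\dv(uM)+\nabla u\,(M+q\I)+(M+q\I)\nabla^Tu\big),\\
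\cK(q,M)&=(\kappa' q,\ \kappa M+2cq\I),\qquad \kappa'=0.
\end{align*}

The incompressible model has the same form. Let $q$ be an auxiliary solution of $q_t+u\cdot\nabla q=\Delta q-\kappa(q-k\tilde\eta)$ and put $M=\T-q\I$. We obtain \eqref{sys} with $c=0$, $\kappa'=\kappa$ and $\tilde Z=(k\tilde\eta,0)$, where all terms containing $\sigma$ are omitted and the Leray projector is applied to the equation of $u$. To treat both models at once, we let $\PP$ denote the Leray projector for \eqref{IOB} and the identity for \eqref{OB}.

\subsection{Main Results}
We call data or solutions \emph{smooth} if they differ from the equilibrium by elements of $H^\infty=\bigcap_jH^j(\R^3)$. A \emph{strong solution} on an interval $J$ differs from the equilibrium by an element of $C(J;H^3)$ and satisfies $\nabla(\mu u,\eta,\T)\in L^2_{loc}(J;H^3)$. In the theorems below, it is part of both notions that $\rho$, $\eta$ and $\T$ have positive lower bounds on compact time intervals. With $\mathbb{C}=\T/(k\eta)$, the free energy and its dissipation for $\fz=0$ are
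\begin{align*}
\mathcal{E}=\int\Big(&\frac{\rho|u|^2}2+\frac{P(\rho)-P(\tilde\rho)-P'(\tilde\rho)(\rho-\tilde\rho)}{\gamma-1}\\
&+k(L-1)\Big(\eta\log\frac\eta{\tilde\eta}-\eta+\tilde\eta\Big)+\frac{k\eta}2(\tr\mathbb{C}-3-\log\det\mathbb{C})\Big)dx,\\
\mathcal{D}=\int\Big(&\mu|\nabla u|^2+(\mu+\nu)|\dv u|^2+\varepsilon k(L-1)\frac{|\nabla\eta|^2}\eta\\
&+\frac{\varepsilon k\eta}2\sum_j|\mathbb{C}^{-\frac12}\partial_j\mathbb{C}\,\mathbb{C}^{-\frac12}|^2+\frac{\kappa k\eta}2\tr(\mathbb{C}+\mathbb{C}^{-1}-2\I)\Big)dx .
\end{align*}

\begin{definition}\label{def}
A \emph{regular finite-energy solution} on $[0,T]$ is a strong solution on $(0,T]$ such that $\rho$, $\eta$, $\T$ have positive lower bounds on $\R^3\times[0,T]$,
\[
(\rho-\tilde\rho,u)\in C([0,T];H^3),\qquad (\eta-\tilde\eta,\T-k\tilde\eta\I)\in C([0,T];L^{4/3}+L^2)\cap L^2(0,T;L^2),
\]
and $\mathcal{E}(t)+\int_0^t\mathcal{D}\,dt'=\mathcal{E}(0)<\infty$ for all $t\in[0,T]$.
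\end{definition}
Such a solution solves the Cauchy problem in the sense of distributions. In particular, it is a weak solution of Leray type.

\begin{theorem}\label{thm1}
Let $\fz=0$. Let $(\rho_0,u_0,\eta_*,\T_*)$ be smooth data such that $\rho_0$ is constant and $u_0=cx$ near the origin. There exist a function $\eta^\flat\ge0$ and a symmetric matrix field $\T^\flat\ge0$, supported in the unit ball, smooth for $x\neq0$ and bounded by $C|x|^{-2}$, such that the following holds for every sufficiently small $R>0$.
\begin{enumerate}
\item[(i)] For some $T>0$, the system \eqref{OB} with initial data
\begin{equation}\label{data}
\big(\rho_0,\ u_0,\ \eta_*+R^{-2}\eta^\flat(x/R),\ \T_*+R^{-2}\T^\flat(x/R)\big)
\end{equation}
has uncountably many regular finite-energy solutions on $[0,T]$, with pairwise different velocities.
\item[(ii)] If $L=1$ and $(\rho_0,u_0,\eta_*,\T_*)$ is the equilibrium, then uncountably many of these solutions exist for all $t\geq0$.
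\end{enumerate}
Both statements also hold for the incompressible model \eqref{IOB}, with $\dv u_0=0$, $c=0$ and $\eta^\flat=0$.
\end{theorem}

\begin{remark}
Any smooth data satisfy the hypothesis after a bounded change of $(\rho_0,u_0)$ on an arbitrarily small ball. The singular terms in \eqref{data} are $O(R^{3/p-2})$ in $L^p$ for $p<3/2$. Thus data of non-uniqueness approximate any smooth data, with $(\rho,u)$ converging in $L^p$ for all $p<\infty$, with $(\eta,\T)$ converging in $L^p$ for all $p<3/2$, and with convergent energies. In (ii), a homogeneous fluid at rest, with arbitrarily small energy, may either stay at rest or start to move.
\end{remark}

The second result uses self-similar solutions of the Euler equations. By a \emph{profile of speed} $r\in(1,2)$ we mean a smooth pair $\bar V=(\bar S,\bar U)$, with $\bar S$ radial and $\bar U=\bar U_*(|y|)y/|y|$, such that for some $\iota\in(0,1)$ and all $j\ge0$,
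\begin{gather}
(r-1)\bar V+y\cdot\nabla\bar V+\cQ(\bar V,\bar V)=0,\qquad \bar S\ge\iota\jy^{1-r},\qquad |\nabla^j\bar V|\le C_j\jy^{1-r-j},\label{prof1}\\
1+\min\{\bar U_*',\ \bar U_*/|y|\}-\alpha|\nabla\bar S|\ge\iota,\label{prof2}
\end{gather}
where $\jy=(1+|y|^2)^{1/2}$. A profile exists for every $\gamma>1$ by \cite{BCG}; the properties \eqref{prof1}--\eqref{prof2} are collected in \cite[Section 1.3]{CGSS}, where the bound involving $\bar U_*/|y|$ is added. We call $\gamma$ \emph{admissible} if there is a profile with
\begin{equation}\label{delta}
\delta:=\frac{r-1}\alpha+r-2>0 .
\end{equation}
The exponents $\gamma=7/5$ (\cite{BCG,CGSS}) and $\gamma=5/3$ (\cite[Theorem 1.1]{SWWZ}) are admissible. So is almost every $\gamma<1+2/\sqrt3$ by \cite{MRRS,CGSS}, subject to a non-degeneracy condition that was checked numerically in \cite{MRRS}.

\begin{theorem}\label{thm2}
Let $\fz\ge0$. Assume that $\mu=\nu=0$ and $\gamma>1$, or that $\mu>0$ and $\gamma$ is admissible, and let $\bar V$ be a corresponding profile. For every sufficiently small $T>0$, there exist $\rho_0>0$ and $u_0$ with $(\rho_0-\tilde\rho,u_0)\in C_c^\infty(\R^3)$ such that the solution of \eqref{OB} with data $(\rho_0,u_0,\tilde\eta,k\tilde\eta\I)$ is smooth on $[0,T)$ and, with $\ell=(r(T-t))^{1/r}$,
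\[
\lim_{t\to T}\ \ell^{r-1}(\sigma,u)(\ell y,t)=\bar V(y)\quad\text{uniformly in }y\in\R^3
\]
in the variables of \eqref{sys}. In particular, $\rho(0,t)\to\infty$ and $\|u(t)\|_{L^\infty}\to\infty$. On the other hand,
\[
\sup_{t<T}\|(\eta-\tilde\eta,\T-k\tilde\eta\I)(t)\|_{L^\infty}\le CT^{1-r/2}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm2} gives a negative answer to the question in \cite{LWW} on large strong solutions of the diffusive model. We do not treat non-admissible $\gamma$ in the viscous case, nor non-uniqueness for \eqref{OB} with $\fz>0$.
\end{remark}

Let us explain the main ideas. Theorem \ref{thm1} follows the strategy of \cite{JS,ABC}, in which the difficulty is to find an unstable self-similar solution without a force. Our observation is that the balance of forces $\dv M=0$ is linear and is preserved by the heat flow. It therefore gives self-similar solutions of any amplitude $\cA$ in which the fluid does not move. For large $\cA$, their stability is governed by the second variation of the elastic energy, as in the energy principle of plasma physics \cite{BFKK}. We choose a stress tangent to the spheres $|x|=\mathrm{const}$. Rotating these spheres through different angles costs no energy but destroys the balance of forces, and this produces a negative direction. When $L>1$, relaxation also destroys the balance, but a uniform expansion $u=cx$ compensates for this exactly. The inviscid case is included by means of the interaction functional of \cite{LWW}, used with the coefficient that cancels the coupling at the highest order.

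The singularity in Theorem \ref{thm2} is the implosion of \cite{MRRS}, and our estimate for the linearized Euler operator follows ideas of \cite{MRRS,CGSS,CCSV}. The new point is the control of the polymers. Since $r<2$, the implosion takes place on a length scale much smaller than the diffusion length $\sqrt{T-t}$. Hence $\eta$ and $\T$ remain bounded, although $\int_0^T\|\nabla u\|_{L^\infty}dt=\infty$. Weighted parabolic estimates then show that their force is too weak to stop the collapse.

Section \ref{sec2} constructs the singular solutions and linearizes the system around them. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}. Both proofs end with a shooting argument, which is given in the Appendix. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\R^3)$, and $f\lesssim g$ for $f\le Cg$.

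\section{Linearization around a singular solution}\label{sec2}
In Sections \ref{sec2} and \ref{sec3} we have $\fz=0$. Dividing the momentum equation by a constant and renaming, we may assume that $\rho_0=1$ near the origin.

\subsection{An unstable stress field}
Let $Z=(Q,M)$ with $M$ symmetric and $\dv M=0$, and put $\Sigma=Q\I+M$. The terms $-\partial_l(\partial_jv_lM_{ij})$ and $\partial_j(M_{il}\partial_lv_j)$ in $\dv\cB_2(v,Z)$ cancel, so that
\begin{equation}\label{form}
-\langle\dv\cB_2(v,Z),\psi\rangle=\fa_Z(v,\psi):=\int(\Sigma_{jl}\partial_lv_i+Q\,\partial_iv_j)\,\partial_j\overline{\psi_i}\,dx .
\end{equation}
The form $\fa_Z$ is Hermitian.

\begin{lemma}\label{lem-neg}
For $\delta_0>0$, define $Z^\circ=(Q^\circ,M^\circ)$ by
\[
Q^\circ=\frac{f+\delta_0}{|x|^2},\qquad M^\circ=-\frac{f}{|x|^2}\,\hat x\otimes\hat x,\qquad f=\frac{x_3^2}{|x|^2},\quad\hat x=\frac x{|x|}.
\]
Then $\dv M^\circ=0$ in $\mathcal{D}'(\R^3)$ and $\Sigma^\circ\ge\delta_0|x|^{-2}\I$. If $\delta_0$ is small, there is a divergence-free field $\psi\in C_c^\infty(\R^3\setminus\{0\})$ with $\fa_{Z^\circ}(\psi,\psi)<0$.
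\end{lemma}
\begin{proof}
For a function $G$ and $x\ne0$ we have
\begin{equation}\label{rad}
\dv\big(G|x|^{-2}\hat x\otimes\hat x\big)=(\hat x\cdot\nabla G)|x|^{-2}\hat x .
\end{equation}
Thus $\dv M^\circ=0$ for $x\neq0$. There is no Dirac mass at the origin, because $\int_{\mathbb{S}^2}f\hat x=0$. The lower bound for $\Sigma^\circ$ is clear.

By continuity, it suffices to find $\psi$ for $\delta_0=0$. In this case $\Sigma^\circ\hat x=0$. Let $\Omega x=e_1\times x$ and $\psi_1=g(|x|)\Omega x$, where $0\ne g\in C_c^\infty(0,\infty)$. Then $\dv\psi_1=0$ and $\nabla\psi_1\Sigma^\circ=g\Omega\Sigma^\circ$. Since $\Omega^T=-\Omega$,
\[
\cB_2(\psi_1,Z^\circ)=g\big(-(\Omega x)\cdot\nabla M^\circ+\Omega M^\circ+M^\circ\Omega^T\big)=g\,(\Omega x\cdot\nabla f)\,|x|^{-2}\hat x\otimes\hat x .
\]
By \eqref{rad}, the divergence of this tensor is $F=2g'(|x|)x_2x_3|x|^{-5}x$. The field $F$ is pointwise orthogonal to $\psi_1$, and $\curl F\not\equiv0$. With $\psi_2=\curl\curl F$, \eqref{form} gives
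\[
\fa_{Z^\circ}(\psi_1,\psi_1)=0,\qquad \fa_{Z^\circ}(\psi_1,\psi_2)=-\|\curl F\|^2<0 .
\]
Hence $\psi=\psi_1+\epsilon\psi_2$ has the required property for small $\epsilon>0$.
\end{proof}

We fix such a $\delta_0$ and set $\bar Z=(\bar Q,\bar M)=e^{\Delta}Z^\circ$. Then $e^{t\Delta}Z^\circ=t^{-1}\bar Z(x/\sqrt t)$, and
\begin{equation}\label{Zbar}
\dv\bar M=0,\qquad \bar Q>0,\qquad \bar\Sigma\ge C^{-1}\jy^{-2}\I,\qquad |\nabla^j\bar Z|\le C_j\jy^{-2-j}.
\end{equation}

\begin{lemma}\label{lem-loc}
There is $Z^\flat=(Q^\flat,M^\flat)$, supported in the unit ball $B_1$, such that $M^\flat$ is symmetric, $\dv M^\flat=0$, $Q^\flat\ge0$, $Q^\flat\I+M^\flat\ge0$, and $Z^\flat-Z^\circ\in W^{j,\infty}(\R^3)$ for all $j$.
\end{lemma}
\begin{proof}
Let $0\le\chi\in C_c^\infty(B_1)$ be radial and equal to $1$ near the origin. By \eqref{rad}, the field $F=\dv(\chi M^\circ)\in C_c^\infty(B_1)$ is odd and parallel to $x$. We use Belinfante's symmetrization. As $\int F=0$, we can write $F_i=\partial_jG_{ij}$ with $G\in C_c^\infty(B_1)$. The matrix $\int G_{ij}=-\int x_jF_i$ is symmetric, so $\frac12(G_{ij}-G_{ji})=\partial_lH_{ijl}$ with $H_{ijl}=-H_{jil}\in C_c^\infty(B_1)$. The tensor
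\[
N_{ij}=\tfrac12(G_{ij}+G_{ji})+\partial_l(H_{ilj}+H_{jli})
\]
is symmetric and $\dv N=F$. Take $M^\flat=\chi M^\circ-N$ and $Q^\flat=\chi Q^\circ+\chi_1$, where $\chi_1\in C_c^\infty(B_1)$ and $\chi_1\ge|N|$.
\end{proof}

\subsection{The perturbation equations}
Let $\cA$ be a large constant, to be fixed by Proposition \ref{prop-inst}. The fields in Theorem \ref{thm1} are $\eta^\flat=\cA Q^\flat/(kL)$ and $\T^\flat=\cA(Q^\flat\I+M^\flat)$. For \eqref{IOB}, the term $\cA Q^\flat$ is assigned to the auxiliary variable $q$ instead of $\eta$.

Let $R$ be so small that $\rho_0=1$ and $u_0=cx$ on $B_{2R}$. Put $(Q_R,M_R)(\cdot,t)=e^{t\Delta}[R^{-2}Z^\flat(\cdot/R)]$ and
\[
Z^\sharp(x,t)=(q^\sharp,M^\sharp)=\cA\big(e^{-(3c+\kappa')t}Q_R,\ e^{-(c+\kappa)t}M_R\big)\Big(e^{-ct}x,\ \int_0^te^{-2ct'}dt'\Big).
\]
We have $\cB(cx,Z)=-cx\cdot\nabla Z-(3cq,\ cM-2cq\I)$, and the term $2cq\I$ cancels the corresponding term of $\cK Z$. Since also $c+\kappa\ge3c+\kappa'$, we obtain
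\begin{equation}\label{Zsharp}
Z^\sharp_t=\Delta Z^\sharp+\cB(cx,Z^\sharp)-\cK Z^\sharp,\qquad \dv M^\sharp=0,\qquad q^\sharp\ge0,\qquad q^\sharp\I+M^\sharp\ge0 .
\end{equation}

Let $(V_*,Z_*)$, with density $\rho_*$, be the smooth local solution of \eqref{sys} with data $(\rho_0,u_0,\eta_*,\T_*)$; see Proposition \ref{prop-loc}. For \eqref{IOB} we take $q_*(0)=k\tilde\eta$. We look for solutions of the form
\begin{equation}\label{ansatz}
V=V_*+t^{-\frac12}(\varsigma,v)(y,s),\qquad Z=Z_*+Z^\sharp+t^{-1}Y(y,s),\qquad y=\frac x{\sqrt t},\quad s=\log t,
\end{equation}
where $Y=(n,\tau)$. We write $W=(\varsigma,v,Y)$ and regard
\[
\hat V=\sqrt t\,V_*,\qquad \hat Z=t(Z_*+Z^\sharp),\qquad \varrho=\rho_0,\qquad f_*=t^2\cB(u_*-cx,Z^\sharp)
\]
as functions of $(y,s)$. With $D=\frac12(1+y\cdot\nabla)$, the system \eqref{sys} becomes
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\varsigma_s=D\varsigma+N_1,\\
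&v_s=Dv+\varrho^{-1}(\cL v+\PP\dv\tau)+\PP N_2,\\
&Y_s=(D+\tfrac12)Y+\Delta Y+\cA\,\cB(v,\bar Z)+N_3,
\end{aligned}\right.
\end{equation}
where, with $V'=(\varsigma,v)$,
\begin{equation}\label{N}
\begin{aligned}
(N_1,N_2)={}&-\cQ(\hat V+V',V')-\cQ(V',\hat V)\\
&+\big(0,\ (\rho^{-1}-\varrho^{-1})(\cL v+\dv\tau)+(\rho^{-1}-\rho_*^{-1})(\cL\hat u+\dv\hat M)\big),\\
N_3={}&\cB(v,\hat Z-\cA\bar Z)+\cB(\hat u+v,Y)-t\cK Y+f_* .
\end{aligned}
\end{equation}
For small $t$, with all norms taken in $y$, we have
\begin{equation}\label{coef}
\begin{gathered}
\|\hat V\|_{W^{4,\infty}}\lesssim t^{1/2},\qquad \|\hat Z-\cA\bar Z\|_{W^{4,\infty}}+\|\rho_*^{-1}-\varrho^{-1}\|_{W^{3,\infty}}\lesssim t,\\
\|\cL\hat u+\dv\hat M\|_{W^{3,\infty}}+\|f_*\|_{H^3}\lesssim t^{3/2}.
\end{gathered}
\end{equation}
Indeed, the bound for $\hat Z$ follows from \eqref{Zbar}, Lemma \ref{lem-loc} and the homogeneity of $Z^\circ$. The bound for $\dv\hat M$ uses $\dv M^\sharp=0$. For $|x|\le2R$, the field $u_*-cx$ and its $x$-derivatives are $O(t)$, and $t\lesssim\jy^{-2}$, so $|\nabla^jf_*|\lesssim t^{3/2}\jy^{-2}$. For $|x|\ge2R$, the field $Z^\sharp$ and its derivatives are $O(e^{-|x|^2/(Ct)})$. The other bounds follow from the smoothness of $(V_*,Z_*)$.

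In the situation of Theorem \ref{thm1}(ii) we have $f_*=0$. Then $W=0$ is an exact solution in which the fluid stays at rest.

\section{Proof of Theorem \ref{thm1}}\label{sec3}
The system \eqref{sys} is symmetric hyperbolic-parabolic for $\sigma>0$, whatever the signs of $\eta$ and $\T$. We use the classical local theory of such systems \cite{VH,K}. It rests on energy estimates and applies equally with the projector $\PP$.

\begin{proposition}[local theory]\label{prop-loc}
Let $j\ge3$. For data with $(V-\tilde V,Z-\tilde Z)\in H^j$ and $\inf\sigma>0$, the system \eqref{sys} has a local solution which is continuous in $H^j$ and satisfies $\nabla(\mu u,Z)\in L^2_tH^j$. It is unique among solutions bounded in $H^3$, and it can be continued as long as its $H^3$ norm and $\sup\sigma^{-1}$ remain bounded. If a smooth solution exists on a compact interval, then solutions with data close to its data in $H^j$ exist on that interval and remain close to it in $H^j$.
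\end{proposition}

Let $X$ be the space of all $W\in H^1$ with $\PP v=v$ and $\tau$ symmetric, where $\varsigma$ is omitted for \eqref{IOB}. We write $W_s=\A W$ for \eqref{lin} with $\varrho=1$ and $N=0$. In the original variables this is a linear hyperbolic-parabolic system with smooth coefficients for $t\ge1$. By Lemma \ref{lem-en} below, it defines a strongly continuous semigroup $e^{s\A}$ on $X$.

\begin{proposition}[instability]\label{prop-inst}
If $\cA$ is sufficiently large, then $\sup_{s\ge0}e^{-3s/2}\|e^{s\A}\|_{X\to X}=\infty$.
\end{proposition}

Let $\chi\in C_c^\infty(B_{2R})$ be equal to $1$ on $B_R$; for \eqref{IOB}, let $\chi\equiv1$. Set
\[
W^\chi=\chi(\sqrt t\,y)W,\qquad N^\chi=W^\chi_s-\A W^\chi .
\]
Let $\vartheta=1$ in general, and let $\vartheta\in(0,1]$ be arbitrary if $f_*=0$.

\begin{proposition}[a priori estimate]\label{prop-ap}
Let $\frac{11}8<b<\frac32$ and $K\ge1$. There are $T_0,C>0$, independent of $\vartheta$, $s_1$ and $s'$, with the following property. If $W$ is a smooth solution of \eqref{lin}--\eqref{N} on $[s_1,s')$, where $s'\le\log T_0$, and
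\[
\|W(s_1)\|_{H^3}\le K\vartheta e^{bs_1},\qquad \|W^\chi(s)\|_{H^1}\le K\vartheta e^{bs}\quad\text{on }[s_1,s'),
\]
then $\|W(s)\|_{H^3}\le C\vartheta e^{bs}$ and $\|N^\chi(s)\|_{H^1}\le C\vartheta e^{3s/2}$ on $[s_1,s')$.
\end{proposition}

\subsection{Energy estimates}
Write $\fa=\fa_{\bar Z}$. Two integrations by parts give
\[
\int\bar Q\,\partial_iv_j\partial_j\overline{v_i}=\int\bar Q|\dv v|^2+O\Big(\int|\nabla\bar Q||v||\nabla v|\Big).
\]
Hence \eqref{Zbar} yields
\begin{equation}\label{gard}
\fa(v,v)\ge C_1^{-1}\|\jy^{-1}\nabla v\|^2-C_1\|\jy^{-2}v\|^2 .
\end{equation}
In the rest of this subsection, constants may depend on $\cA$, $\mu$ and $\nu$.

\begin{lemma}\label{lem-en}
Let $j\in\{1,3\}$, $\Lambda=\sup\varrho^{-1}$ and $\mathcal{D}_j=\mu\|\nabla^{j+1}v\|^2+\|\nabla^{j+1}Y\|^2$. Assume that $t\le1$ or $\varrho\equiv1$. There are $\delta_1,K_1>0$ such that
\[
E_j=\int\varrho|\nabla^jV'|^2+2\langle\nabla^{j-1}v,\nabla^{j-1}\dv\tau\rangle+\delta_1\|\nabla^jY\|^2+K_1\Big(\int\varrho|V'|^2+\Lambda\|Y\|^2\Big)
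\]
is equivalent to $\|W\|_{H^j}^2$, and smooth solutions of \eqref{lin} with $N=0$ satisfy
\begin{equation}\label{en}
\frac d{ds}E_j+C^{-1}\mathcal{D}_j\le\frac{11}4E_j+C\|\jy^{-2}v\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $E_j=I_1+I_2+\delta_1I_3+K_1I_0$. The derivatives of $\varrho$ are bounded and $(\partial_s-\frac12y\cdot\nabla)\varrho=0$. Therefore
\[
I_1'\le(j-\tfrac12)I_1-2\mu\|\nabla^{j+1}v\|^2+2\langle\nabla^jv,\nabla^j\dv\tau\rangle+C\|v\|_{H^j}\big(\mu\|v\|_{H^{j+1}}+\|Y\|_{H^j}\big).
\]
In $I_2'$, the diffusion of $\tau$ produces the opposite coupling term. By \eqref{form}, the leading contribution of $\cB_2$ is $-2\cA\,\fa(\nabla^{j-1}v,\nabla^{j-1}v)$, to which we apply \eqref{gard}. This gives
\[
I_2'\le-2\langle\nabla^jv,\nabla^j\dv\tau\rangle+C\|Y\|_{H^j}\big(\|Y\|_{H^j}+\mu\|v\|_{H^{j+1}}\big)+C\|v\|_{H^{j-1}}\|(v,Y)\|_{H^j}.
\]
One integration by parts gives
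\[
I_3'\le-\|\nabla^{j+1}Y\|^2+C\|(v,Y)\|_{H^j}^2 .
\]
We first choose $\delta_1$ so that $\delta_1C\|\nabla^jv\|^2\le I_1/20$. We then use Young's inequality together with
\[
\|Y\|_{H^j}\le\epsilon\|\nabla^{j+1}Y\|+C_\epsilon\|Y\|,\qquad \|v\|_{H^{j-1}}\le\epsilon\|\nabla^jv\|+C_\epsilon\|v\|,
\]
and obtain
\[
(I_1+I_2+\delta_1I_3)'+C^{-1}\mathcal{D}_j\le\tfrac{13}5I_1+CI_0,\qquad |I_2|\le\tfrac1{100}I_1+\tfrac{\delta_1}2I_3+CI_0 .
\]
At the lowest order, we have $2|\langle v,\dv\tau\rangle|\le\int\varrho|v|^2+\Lambda\|\nabla\tau\|^2$ and $|\langle\cB(v,\bar Z),Y\rangle|\lesssim\|\jy^{-2}v\|\,\|Y\|_{H^1}$. The terms containing $D$ contribute $-\frac12\int\varrho|V'|^2+\frac\Lambda2\|Y\|^2$. Hence
\[
I_0'\le I_0+C\|\jy^{-2}v\|^2 .
\]
Since $\frac{13}5<\frac{99}{100}\cdot\frac{11}4$, the lemma follows for large $K_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ap}]
We argue on an interval where $\|W\|_{H^3}\le t$, which holds strictly at $s_1$ if $T_0$ is small. On this interval, $\sigma=\sigma_*+t^{-1/2}\varsigma$ is bounded below and
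\[
\|\rho^{-1}-\rho_*^{-1}\|_{H^3}\lesssim t^{-1/2}\|W\|_{H^3}\le t^{1/2}.
\]
Put $G=\|W\|_{H^3}+\mathcal{D}_3^{1/2}$. By \eqref{N} and \eqref{coef},
\begin{equation}\label{Nest}
\|N\|_{H^1}\lesssim t^{1/2}\|W\|_{H^3}+\vartheta t^{3/2},\qquad \|N\|_{H^2}\lesssim t^{1/2}G+\vartheta t^{3/2}.
\end{equation}
After at most one integration by parts, the contributions of $N$ to $I_0'$, $I_2'$ and $I_3'$ for $j=3$ are bounded by $C\|N\|_{H^2}G$.

The contribution to $I_1'$ is $2\int\varrho\,\nabla^3V'\cdot\nabla^3(N_1,N_2)$. The operator $\cQ(\hat V+V',\cdot)$ is of first order, with symmetric coefficients of size $t^{1/2}$ in $W^{3,\infty}+H^3$. By integration by parts and the commutator estimate, it contributes $O(t^{1/2}\|W\|_{H^3}^2)$. The term containing $\cL v$ occurs only if $\mu>0$, and it contributes $O(t^{1/2}G^2)$ after one integration by parts. The remaining terms of $(N_1,N_2)$ are $O(t^{1/2}G)$ in $H^3$.

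Finally, $\|\jy^{-2}v\|\le\|W^\chi\|+Ct\|W\|$. Fix $b'\in(\frac{11}8,b)$. For small $T_0$, these estimates and \eqref{en} give
\[
E_3'\le2b'E_3+C\vartheta^2e^{2bs}.
\]
Gronwall's inequality yields $\|W\|_{H^3}\le C\vartheta t^b$. As $b>1$, this is less than $t/2$ for small $T_0$, so the estimate holds on all of $[s_1,s')$.

On the support of $\chi(\sqrt t\,y)$ we have $\varrho=1$, and the cutoff commutes with $\partial_s-D$. Its other commutators are $O(t^{1/2}\|W\|_{H^2})$ in $H^1$. Thus the bound for $N^\chi$ follows from \eqref{Nest}.
\end{proof}

\subsection{Instability of the linearized system}
\begin{proof}[Proof of Proposition \ref{prop-inst}]
We use complex-valued fields. Unless indicated otherwise, constants are independent of $\cA$.

\emph{Step 1. A negative eigenvalue.} Let $\cV$ be the completion of $\{v\in C_c^\infty:\PP v=v\}$ in the norm $\|v\|_\cV^2=\|v\|^2+\|\jy^{-1}\nabla v\|^2$. It contains $\PP H^1$, and $v\mapsto\jy^{-2}v$ is compact from $\cV$ to $L^2$. We have $\lambda^2\bar Z(\lambda\,\cdot)\to Z^\circ$ in $L^1_{loc}$ as $\lambda\to\infty$. By Lemma \ref{lem-neg}, the form $\fa$ is therefore negative on $\psi(\cdot/\lambda)$ for large $\lambda$. By \eqref{gard} and compactness, it attains a negative minimum $-\omega^2$, $\omega>0$, on $\{v\in\cV:\|v\|\le1\}$. A minimizer $\psi_0\neq0$ satisfies
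\begin{equation}\label{ground}
\fa(v,\psi_0)=-\omega^2\langle v,\psi_0\rangle\qquad\text{for all }v\in\cV .
\end{equation}
The eigenvalues of $\fa$ relative to $L^2$ are real and form a countable set. We can thus choose a circle $\Gamma$ with centre $\omega$ and radius less than $\omega/2$ such that $-z^2$ is not an eigenvalue for any $z\in\Gamma$. We also fix $g\in C_c^\infty$ with $\PP g=g$ and $\langle g,\psi_0\rangle\ne0$.

\emph{Step 2. Laplace transform.} Suppose that the proposition fails along a sequence $\cA\to\infty$, and put $h=\cA^{-1/2}$. By Lemma \ref{lem-en} with $j=3$, the solution $W=e^{s\A}(0,g,0)$ satisfies $\|W\|_{H^3}\le C_{\cA}e^{3s/2}$. For small $h$, the functions
\[
v_z=h^{-1}\int_0^\infty e^{-zs/h}v(s)\,ds\in H^3,\qquad w_z=\int_0^\infty e^{-zs/h}\,\PP\dv\tau(s)\,ds\in H^2
\]
are holomorphic in $\operatorname{Re}z>\omega/2$. They satisfy
\begin{equation}\label{res}
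zv_z=h(D+\cL)v_z+w_z+g,\qquad zw_z=h(D+1+\Delta)w_z+\PP\dv\cB_2(v_z,\bar Z).
\end{equation}
In particular, $y\cdot\nabla v_z\in H^1$ and $y\cdot\nabla w_z\in L^2$, which justifies the integrations by parts below.

\emph{Step 3. An estimate uniform in $h$.} By \eqref{gard},
\[
\fb(v,\psi)=\fa(v,\psi)+C_1\langle\jy^{-4}v,\psi\rangle+\tfrac{\omega^2}{16}\langle v,\psi\rangle
\]
is an equivalent inner product on $\cV$. We claim that
\begin{equation}\label{semi}
\operatorname{Re}\fb\big((D+\cL)v,v\big)\le C\|v\|_\cV^2\qquad\text{for }v=v_z .
\end{equation}
For $D$, this follows by integrating by parts, because $|y\cdot\nabla\bar Z|\lesssim\jy^{-2}$. For the two parts of $\cL$, with $e=\dv v$, we have
\begin{align*}
\fa(\Delta v,v)&=-\sum_l\fa(\partial_lv,\partial_lv)+O\Big(\int\jy^{-3}|\nabla v||\nabla^2v|\Big),\\
\fa(\nabla e,v)&=-\int(\bar\Sigma+\bar Q\I)\nabla e\cdot\nabla\bar e+O\Big(\int\jy^{-3}|\nabla v||\nabla e|\Big).
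\end{align*}
By \eqref{gard} and \eqref{Zbar}, both real parts are at most $C\|v\|_\cV^2$. Moreover, $\mu,\mu+\nu\ge0$, $\langle\cL v,v\rangle\le0$ and $|\langle\jy^{-4}\cL v,v\rangle|\lesssim\|v\|_\cV^2$. This proves \eqref{semi}.

Pair the first equation of \eqref{res} with $v_z$ in $\fb$ and the second with $w_z$ in $L^2$, and add the real parts. By \eqref{form}, the terms $\fa(w_z,v_z)$ and $-\fa(v_z,w_z)$ cancel. For $\mathcal{N}^2=\fb(v_z,v_z)+\|w_z\|^2$ we get
\[
\tfrac\omega2\mathcal{N}^2\le\big(Ch+\tfrac\omega8\big)\mathcal{N}^2+C\big(\|\jy^{-2}v_z\|+\|g\|_\cV\big)\mathcal{N}.
\]
Hence, for small $h$,
\begin{equation}\label{unif}
\mathcal{N}\le C\big(\|\jy^{-2}v_z\|+\|g\|_\cV\big).
\end{equation}

\emph{Step 4. Passage to the limit.} We claim that $\mathcal{N}$ is bounded on $\Gamma$ uniformly in $h$. Otherwise $\mathcal{N}\to\infty$ along a sequence with $h\to0$ and $z\to z_0\in\Gamma$. A subsequence of $(v_z,w_z)/\mathcal{N}$ converges weakly in $\cV\times L^2$ to some $(v,w)$, and $v\ne0$ by \eqref{unif} and compactness. Testing \eqref{res} with fields in $C_c^\infty\cap\cV$ gives $w=z_0v$ and $\fa(v,\cdot)=-z_0^2\langle v,\cdot\rangle$ on $\cV$. This contradicts the choice of $\Gamma$.

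Now fix $z\in\Gamma$. In the same way, every weak limit $v$ of $v_z$ as $h\to0$ satisfies
\[
z^2\langle v,\psi\rangle+\fa(v,\psi)=z\langle g,\psi\rangle\qquad\text{for all }\psi\in\cV .
\]
By \eqref{ground}, $\langle v_z,\psi_0\rangle\to z(z^2-\omega^2)^{-1}\langle g,\psi_0\rangle$. Cauchy's theorem and dominated convergence now give
\[
0=\lim_{h\to0}\oint_\Gamma\langle v_z,\psi_0\rangle\,dz=\pi i\,\langle g,\psi_0\rangle\ne0,
\]
a contradiction.
\end{proof}

\subsection{Construction of the solutions}
Fix $\cA$ as in Proposition \ref{prop-inst}. By \eqref{en} with $j=1$ and $\varrho=1$, Lemma \ref{lem-dich} applies with $\beta=\frac{11}8$ and $\mathcal{C}W=\jy^{-2}v$. It gives $b\in(\frac{11}8,\frac32)$ and a finite-rank projection $\Pi$. By Proposition \ref{prop-inst}, $\Pi\ne0$. Since $C_c^\infty\cap X$ is dense in $X$, there is a linear map $\cR:\Pi X\to C_c^\infty\cap X$ with $\Pi\cR=\mathrm{Id}$.

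Let $s_2=\log T$. Let $s_1<s_2$ be so negative that $\chi(e^{s_1/2}y)=1$ on the supports of all $\cR\zeta$. Consider the smooth solutions of \eqref{lin}--\eqref{N} with $W(s_1)=e^{bs_1}\cR\zeta$. We apply Lemma \ref{lem-shoot} to the functions $W^\chi$. Its hypothesis (a) follows from Proposition \ref{prop-loc}. Hypothesis (b) follows from Propositions \ref{prop-loc} and \ref{prop-ap}, because
\[
\|e^{-bs}N^\chi\|_{L^2(s_1,s';X)}\le C\vartheta T^{3/2-b}\le\vartheta/C_*
\]
if $T$ is small. This choice of $T$ is independent of $s_1$ and $\vartheta$. For each $\xi\in\Pi X$ with $\|\xi\|_X\le\vartheta/C_*$, we obtain a solution on $[s_1,s_2]$ with
\begin{equation}\label{sol}
\|W(s)\|_{H^3}\le C\vartheta e^{bs},\qquad \Pi W^\chi(s_2)=e^{bs_2}\xi .
\end{equation}

Let $s_1\to-\infty$. On compact subintervals of $(0,T]$, the corresponding solutions of \eqref{sys} are bounded in $H^3$ and their time derivatives are bounded in $H^1$. A subsequence converges in $C_tH^2_{loc}$, and weakly in $H^3$ at every time. The limit solves \eqref{sys} on $(0,T]$ and has the regularity stated in Proposition \ref{prop-loc}. It satisfies \eqref{sol}, since $\Pi$ has finite rank. Thus different values of $\xi$ give different solutions.

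We now verify Definition \ref{def}. By \eqref{ansatz} and \eqref{sol},
\begin{equation}\label{phys}
\|V-V_*\|_{H^3}\le C\vartheta t^{b-\frac54},\qquad \|Z-Z_*-Z^\sharp\|_{L^2\cap L^\infty}\le C\vartheta t^{b-1},
\end{equation}
and both exponents are positive. Also $Z^\sharp\in C([0,T];L^{4/3})$ and $\|Z^\sharp(t)\|\lesssim t^{-1/4}$. This gives the required continuity and integrability, and shows that the data \eqref{data} are attained. For small $T$, the lower bounds for $\rho$, $\eta$ and $\T$ follow from \eqref{phys} and the inequalities in \eqref{Zsharp}.

For $t>0$ we have $\mathcal{E}'=-\mathcal{D}$. Indeed, the last term in the integrand of $\mathcal{E}$ is homogeneous of degree one in $(\eta,\T)$, and its derivative in $\T$ is $\frac12(\I-\mathbb{C}^{-1})$. Apart from dissipation, the last two terms of $\mathcal{E}$ therefore contribute
\[
\int\big(\T-k\eta\I-k(L-1)(\eta-\tilde\eta)\I\big):\nabla u\,dx,
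\]
which cancels the work of the polymer stress in the momentum equation. When $\eta$ and $\T$ are bounded below, these two terms are bounded by $C\min\{|Z-\tilde Z|^2,|Z-\tilde Z|^{4/3}\}$. Hence $\mathcal{E}$ is continuous at $t=0$, and the energy identity holds on $[0,T]$.

Suppose that two of these solutions have the same velocity. Then they have the same density. The difference of their components $Z$ solves a homogeneous linear parabolic system with $u\in L^\infty_tW^{1,\infty}$, and it tends to zero in $L^2$ as $t\to0$. So it vanishes, and the two solutions coincide. This proves (i).

In the situation of (ii), $(\tilde V,\tilde Z+Z^\sharp)$ is a smooth solution for all $t>0$, and $\|Z^\sharp(t)\|_{H^3}\to0$ as $t\to\infty$. Choose $T_1>T$ such that $\|Z^\sharp(T_1)\|_{H^3}$ is well below the threshold of Lemma \ref{lem-small}. By \eqref{sol} and Proposition \ref{prop-loc}, for small $\vartheta$ all the solutions constructed above extend to $[T,T_1]$ and stay close to this one in $H^3$. Lemma \ref{lem-small} continues them for all time near the equilibrium. The lower bounds and the energy identity persist. This completes the proof of Theorem \ref{thm1}.\qed

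\section{Proof of Theorem \ref{thm2}}\label{sec4}
In this section the similarity variables, the perturbation $W$ and the operator $\A$ are defined anew. We move the blow-up time to $t=0$ and set
\[
\ell=e^{-s},\qquad t=-\ell^r/r,\qquad y=x/\ell,\qquad (\sigma,u)=\ell^{1-r}(S,U),\qquad Y=Z-\tilde Z,
\]
so that $dt=\ell^r\,ds$. Let $\delta$ be given by the formula in \eqref{delta}; it may be negative in the inviscid case. Put
\[
\theta=\tfrac12\min\{r-1,\delta\}\ \text{ if }\mu>0,\qquad \theta=\tfrac12(r-1)\ \text{ if }\mu=0,\qquad p=r-1-\theta>0 .
\]
Let $\chi\in C_c^\infty(B_2;[0,1])$ be radial and equal to $1$ on $B_1$, and write
\[
(S,U)=\hat V+W,\qquad \hat V=(\hat S,\hat U)=\chi(\ell y)\bar V+(1-\chi(\ell y))\,\ell^{r-1}\tilde V,\qquad W=(S',U').
\]
The first equation of \eqref{sys} becomes
\begin{equation}\label{Weq}
W_s=\A_\ell W-\cQ(W,W)+(0,F_1+F_2)+F_3,
\end{equation}
where
\begin{gather*}
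\A_\ell W=-(r-1)W-y\cdot\nabla W-\cQ(\hat V,W)-\cQ(W,\hat V),\\
F_1=\varkappa\,\cL U,\qquad F_2=\ell^r\varkappa\dv\big(M-\tilde M-\fz(\eta^2-\tilde\eta^2)\I\big),\qquad F_3=\chi(\ell y)\cQ(\bar V,\bar V)-\cQ(\hat V,\hat V),
\end{gather*}
and $\varkappa$ is a positive constant times $\ell^\delta S^{-1/\alpha}$. For $\ell=0$ we have $\hat V=\bar V$, and we write $\A=\A_0$.

For a large $R$ to be fixed and $0\le\ell\le1/R$, we use the weight and the norms
\[
\phi=\frac{\langle y/R\rangle}{\langle\ell y\rangle}\ge1,\qquad \|f\|_{j,p'}^2=\sum_{i=0}^j\int\phi^{2(i+p')-3}|\nabla^if|^2dy .
\]
With constants depending on $R$, we have $\phi\approx\min\{\jy,\ell^{-1}\}$, $\hat S\approx\phi^{1-r}$ and $|\nabla^j\hat V|\lesssim\phi^{1-r-j}$. For fixed $\ell>0$, the norm $\|\cdot\|_{j,p'}$ is equivalent to that of $H^j$. Cover $\R^3$, with bounded overlap, by balls $B$ on which $\phi$ is comparable to the radius $\phi_B$. If $f_B$ denotes $f|_B$ rescaled to the unit ball, then, uniformly in $\ell$,
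\begin{equation}\label{cover}
\|f\|_{j,p'}^2\approx\sum_B\phi_B^{2p'}\|f_B\|_{H^j(B_1)}^2 .
\end{equation}
So the usual interpolation, product and composition estimates carry over to these norms. In particular, $|\nabla^jf|\lesssim\phi^{-p'-j}\|f\|_{j+2,p'}$.

\subsection{Energy estimates}
\begin{lemma}\label{lem-euler}
There are an integer $m\ge6$ and constants $R,R',K_2,C$ such that the following holds for $\ell=0$ and for small $\ell=e^{-s}$. Put
\[
T_{j,p'}=\int\phi^{2(j+p')-3}|\nabla^jW|^2,\qquad E_j=T_{j,p}+K_2T_{0,p},\qquad E^*=T_{m,r-1}+T_{0,r-1}.
\]
If $W_s=\A_\ell W$, then for $j\in\{m-2,m\}$,
\begin{equation}\label{eul}
\frac d{ds}E_j\le-\frac32\theta E_j+C\|W\|_{L^2(B_{R'})}^2,\qquad \frac d{ds}E^*\le CE_m .
\end{equation}
\end{lemma}
\begin{proof}
Let $p'\in\{p,r-1\}$ and $\Omega=\phi^{2(j+p')-3}$. Let $a_1$ be the largest eigenvalue of the symmetric matrix $-\nabla\hat U$, and let $a_2=\alpha|\nabla\hat S|$. We have $|\nabla\hat V|\lesssim\jy^{-r}$, and \eqref{prof2} gives $a_1+a_2\le1-\iota$ for small $\ell$.

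We apply $\nabla^j$ to the equation and pair with $\Omega\nabla^jW$. Consider the terms in which exactly one derivative falls on the coefficients of $\cQ(\hat V,\cdot)$. They are a sum, over the components $\Phi=(\Phi^S,\Phi^U)$ of $\nabla^{j-1}W$, of
\[
-j\int\Omega\Big(\partial_i\hat U_l\,\partial_l\Phi\cdot\partial_i\Phi+\alpha\,\partial_i\hat S\big(\partial_i\Phi^S\dv\Phi^U+\nabla\Phi^S\cdot\partial_i\Phi^U\big)\Big).
\]
This is at most
\[
j\int\Omega\Big(a_1|\nabla\Phi|^2+a_2\big(|\nabla\Phi^S|^2+\tfrac12|\dv\Phi^U|^2+\tfrac12|\nabla\Phi^U|^2\big)\Big).
\]
The function $a_2$ is Lipschitz, and two integrations by parts give
\[
\int\Omega a_2|\dv\Phi^U|^2\le\int\Omega a_2|\nabla\Phi^U|^2+C\int|\nabla(\Omega a_2)||\Phi||\nabla\Phi| .
\]
The terms with $j+1$ derivatives of $W$ are integrated by parts, using
\[
(\partial_s+y\cdot\nabla)\log\phi=\frac{|y|^2}{R^2+|y|^2},\qquad |\nabla\log\phi|\le\frac1R .
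\]
Altogether,
\begin{equation}\label{top}
\frac12\frac d{ds}T_{j,p'}\le\int\Omega\,\Theta\,|\nabla^jW|^2+C_{j,R}\|W\|_{j,p'-r/2}\|W\|_{j-1,p'-r/2},
\end{equation}
where, with $C_0$ independent of $j$ and $R$,
\[
\Theta=p'-(r-1)-\Big(j+p'-\frac32\Big)\frac{R^2}{R^2+|y|^2}+j(a_1+a_2)+C_0\jy^{-r}+C_0j|\hat V||\nabla\log\phi| .
\]

Take $p'=p$. We choose the constants in the following order. First, $(m-2)\iota\ge2C_0+4$. Next, $R_1$ is so large that $m|a_1+a_2|+C_0\jy^{-r}\le\theta/20$ for $|y|\ge R_1$. Finally, $R$ is so large that $R^2/(R^2+R_1^2)\ge1-\iota/2$ and the last term of $\Theta$ is at most $\theta/20$. Then $\Theta\le-\frac9{10}\theta$ everywhere for $j\in\{m-2,m\}$.

At order zero, the same calculation gives, for large $R'$ and small $\ell$,
\[
\frac12\frac d{ds}T_{0,p}\le-\theta T_{0,p}+C\|W\|_{0,p-r/2}^2\le-\frac9{10}\theta T_{0,p}+C\|W\|_{L^2(B_{R'})}^2 .
\]
Since $\|W\|_{j-1,p}^2\le\epsilon T_{j,p}+C_\epsilon T_{0,p}$, the first inequality of \eqref{eul} follows for large $K_2$.

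For $p'=r-1$ we have $|\Theta|\lesssim\phi^{-r}$, and likewise at order zero. Hence $\frac d{ds}E^*\lesssim\|W\|_{m,r-1-r/2}^2\lesssim E_m$, because $\theta\le r/2$.
\end{proof}

From now on $m$ and $R$ are fixed. We consider a smooth solution of \eqref{sys} for $s\in[s_1,s')$, with $s_1$ large, such that
\begin{equation}\label{boot}
Y(s_1)=0,\qquad \|W(s)\|_{m,r-1}\le\epsilon_0 .
\end{equation}
The constant $\epsilon_0\le1$ is so small that $S\approx\phi^{1-r}$. All constants below are independent of $s_1$ and $s'$.

\begin{lemma}\label{lem-pol}
Under \eqref{boot}, the function $h(s)=\ell^{(r-1)/2}\|Y\|_{m+1,-1/2}$ satisfies
\[
\|Y(s)\|_{L^\infty}\le Ce^{-r(1-r/2)s_1},\qquad \int_{s_1}^{s'}h^2ds\le C .
\]
\end{lemma}
\begin{proof}
We work in the variables $(x,t)$, in which
\[
Y_t=\Delta Y+\cB(u,\tilde Z+Y)-\cK Y .
\]
Let $d=\ell\phi\approx\min\{1,\ell+|x|\}$. By \eqref{boot}, $|u|\lesssim d^{1-r}$ and $|\nabla u|\lesssim d^{-r}$. Moreover,
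\[
\cB(u,\tilde Z+Y)=-\dv(uY)+O\big(|\nabla u|(1+|Y|)\big).
\]
The convolutions of the heat kernel at time $t''$ with $|x|^{-r}$, and of the modulus of its gradient with $|x|^{1-r}$, are $O((t'')^{-r/2})$. With $t_1=-e^{-rs_1}/r$, Duhamel's formula gives
\[
\|Y(t)\|_{L^\infty}\lesssim\int_{t_1}^t(t-t')^{-r/2}\big(1+\|Y(t')\|_{L^\infty}\big)dt' .
\]
Since $r<2$ and $|t_1|$ is small, the first estimate follows.

For the second one, set
\[
H_j=\int d^{2j-2}|\nabla^jY|^2dx\quad(0\le j\le m),\qquad D_j=\int d^{2j-2}|\nabla^{j+1}Y|^2dx\quad(-1\le j\le m).
\]
The bound for $Y$ in $L^\infty$ gives $D_{-1}\lesssim\ell^{-1}+H_0$. On a ball of radius comparable to $d$, rescaled to unit size, $u$ is $O(d^{1-r})=O(d^{-1})$ in $H^m$. Consequently, for $1\le j\le m$,
\[
\int d^{2j-2}|\nabla^{j-1}\cB(u,Y)|^2dx\lesssim\sum_{i<j}D_i .
\]
Treating $\hat U$ and $U'$ separately and using $r<2$, we also have
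\[
\int d^{2j-2}|\nabla^{j-1}\cB(u,\tilde Z)|^2dx\lesssim\int_{|x|\le2}d^{-2r}dx+\sup d^{3-2r}\,\|W\|_{m,r-1}^2\lesssim\ell^{-1}.
\]
Note that $|\nabla d|\lesssim1$ and $|d_t|\lesssim\ell^{2-r}d^{-1}\le d^{-1}$. We pair the $j$-th derivative of the equation with $d^{2j-2}\nabla^jY$. For $j\ge1$ we integrate by parts once in the term containing $\cB$. For $j=0$ we bound this term by $D_{-1}^{1/2}\|\cB(u,\tilde Z+Y)\|$ and use the two estimates above with $j=1$. In both cases Young's inequality yields
\[
\frac d{dt}H_j+D_j\le C\Big(\sum_{i<j}D_i+\ell^{-1}\Big),\qquad 0\le j\le m .
\]
For $H=\sum_j\epsilon^jH_j$ with small $\epsilon>0$, it follows that
\[
\frac d{dt}H+C^{-1}\sum_{j=-1}^mD_j\le C(H+\ell^{-1}).
\]
Now $\int\ell^{-1}dt=\int\ell^{r-1}ds\le C$, because $r>1$. Hence $\int\sum_jD_j\,dt\le C$. Since $\sum_jD_j=\ell^{-1}\|Y\|_{m+1,-1/2}^2$ and $dt=\ell^rds$, this is the second estimate.
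\end{proof}

\begin{lemma}\label{lem-force}
Let $F=(0,F_1+F_2)+F_3$. Under \eqref{boot}, we have $\|F\|_{m-2,p}\lesssim\ell^\theta(1+h)$. Moreover, the contributions of $F$ to $\frac d{ds}E_m$ and to $\frac d{ds}E^*$ are at most $C\ell^\theta(1+h)E_m^{1/2}$ and $C\ell^\theta(1+h)$, respectively.
\end{lemma}
\begin{proof}
The term $F_3$ is supported in $1\le\ell|y|\le2$, where $|\nabla^jF_3|\lesssim\ell^{2r-1+j}$. Thus $\|F_3\|_{m,r-1}\lesssim\ell^r$.

On each ball of \eqref{cover}, both $\varkappa_B$ and its $H^m$ norm are comparable to $\ell^\delta\phi_B^{\delta+2-r}$. Since $Y$ is bounded and $1\le\phi\lesssim\ell^{-1}$,
\[
\|F_2\|_{m,r-1}\lesssim\ell^{\delta+r}\|Y\|_{m+1,\delta}\lesssim\big(\ell^{r/2}+\ell^{\delta+(r+1)/2}\big)h\lesssim\ell^\theta h .
\]
Here we used $\delta+\frac{r+1}2=(\frac32+\frac1\alpha)(r-1)\ge\theta$.

The term $F_1$ occurs only if $\mu>0$. Then $0<\theta\le\delta$, and
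\begin{equation}\label{visc}
\varkappa\phi^{-2}\approx(\ell\phi)^\delta\phi^{-r}\lesssim\ell^\theta\phi^{\theta-r}.
\end{equation}
As $\phi\approx\jy$ on the support of $\hat U$, this gives
\[
\|\varkappa\cL\hat U\|_{m,r-1}\lesssim\ell^\theta,\qquad \|\varkappa\cL U'\|_{m-2,p'}\lesssim\ell^\theta\|W\|_{m,p'}\quad\text{for }p'\in\{p,r-1\}.
\]
It remains to estimate $\varkappa\cL U'$ at the top order. Let $\Omega=\phi^{2(m+p')-3}$, $\Phi=\nabla^{m-1}U'$ and $J=\int\Omega\varkappa|\nabla^2\Phi|^2$. Then
\begin{align*}
\int\Omega\,\nabla^mU'\cdot\nabla^m(\varkappa\cL U')&=-\int\dv(\Omega\nabla\Phi)\cdot\nabla^{m-1}(\varkappa\cL U')\\
&\le-\mu J+C\ell^{\theta/2}J^{1/2}\|W\|_{m,p'}+C\ell^\theta\|W\|_{m,p'}^2 .
\end{align*}
To see this, we integrate by parts twice in the leading term $-\int\Omega\varkappa\,\Delta\Phi\cdot\cL\Phi$ and use $\mu+\nu\ge0$. In each remaining term at least one derivative falls on $\Omega$ or $\varkappa$, and we apply \eqref{cover} and \eqref{visc}. The right-hand side is at most $C\ell^\theta\|W\|_{m,p'}^2$, and the lemma follows.
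\end{proof}

\subsection{Construction of the solution}
Let $X$ be the completion of $C_c^\infty$ in the norm $\|\cdot\|_{m-2,p}$ with $\ell=0$. The symmetric hyperbolic system $W_s=\A W$ preserves $C_c^\infty$, and by \eqref{eul} it defines a strongly continuous semigroup on $X$. Lemma \ref{lem-dich} applies with $\beta=-\frac34\theta$ and with $\mathcal{C}$ the restriction to $L^2(B_{R'})$. We obtain $b\in(-\frac\theta2,0)$ and a finite-rank projection $\Pi$. As before, choose a linear map $\cR:\Pi X\to C_c^\infty$ with $\Pi\cR=\mathrm{Id}$.

For $\zeta\in\Pi X$ with $\|\zeta\|_X\le2$, we solve \eqref{sys} with
\[
W(s_1)=e^{bs_1}\cR\zeta,\qquad Y(s_1)=0,
\]
and set $W^\chi=\chi(2\ell y)W$ and $N^\chi=W^\chi_s-\A W^\chi$. For large $s_1$, the initial density is positive and $W^\chi(s_1)=W(s_1)$.

\begin{proposition}[a priori estimate]\label{prop-ap2}
Let $C_*$ be the constant of Lemma \ref{lem-shoot}, and let $s_1$ be sufficiently large. If $\|W^\chi(s)\|_X\le C_*e^{bs}$ on $[s_1,s')$, then \eqref{boot} holds on $[s_1,s')$, and
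\[
\|W(s)\|_{m,p}\le Ce^{bs},\qquad \|e^{-bs}N^\chi\|_{L^2(s_1,s';X)}\le1/C_* .
\]
\end{proposition}
\begin{proof}
We argue on an interval where \eqref{boot} holds. By the symmetry of $\cQ$, the commutator estimate and \eqref{cover}, the term $\cQ(W,W)$ contributes at most
\[
C\sum_B\phi_B^{2p'-1}\|W_B\|_{H^m(B_1)}^3\lesssim\|W\|_{m,p}^3
\]
to the derivatives of $T_{m,p'}$ and $T_{0,p'}$ for $p'\in\{p,r-1\}$. Here we used $2p'-1\le3p$, which follows from $3\theta\le r$. Also $W=W^\chi$ on $B_{R'}$. If $\epsilon_0$ is small, Lemmas \ref{lem-euler} and \ref{lem-force} give
\[
\frac d{ds}E_m\le-\theta E_m+Ce^{2bs}+Ce^{-2\theta s}(1+h^2),\qquad \frac d{ds}E^*\le CE_m+Ce^{-\theta s}(1+h).
\]
Since $-\theta<2b<0$, Gronwall's inequality and Lemma \ref{lem-pol} yield $E_m\le Ce^{2bs}$, and then $E^*\le Ce^{2bs_1}$. For large $s_1$ this improves \eqref{boot}, which therefore holds on all of $[s_1,s')$.

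On the support of $\chi(2\ell y)$ we have $\hat V=\bar V$ and $\phi\approx\langle y/R\rangle$. The cutoff commutes with $\partial_s+y\cdot\nabla$, and its commutator with $\cQ(\bar V,\cdot)$ is multiplication by a matrix of size $\ell^r$. Hence
\[
\|N^\chi\|_X\lesssim\|W\|_{m,p}^2+\|F\|_{m-2,p}+\ell^r\|W\|_{m,p}\lesssim e^{2bs}+e^{-\theta s}(1+h).
\]
It follows that $\|e^{-bs}N^\chi\|_{L^2(s_1,s';X)}\lesssim e^{bs_1}$, which is small for large $s_1$.
\end{proof}

On a bounded interval of $s$, \eqref{boot} and the bound for $H$ in the proof of Lemma \ref{lem-pol} control the $H^m$ norm of the solution and give a lower bound for $\sigma$. By Propositions \ref{prop-loc} and \ref{prop-ap2}, Lemma \ref{lem-shoot} therefore applies to $W^\chi$, with $\vartheta=1$, $\xi=0$ and any $s_2>s_1$.

Let $s_2\to\infty$, and let $\zeta$ be a limit point of the resulting parameters. By continuous dependence, the solution with parameter $\zeta$ satisfies $\|W^\chi(s)\|_X\le C_*e^{bs}$ as long as it exists. By Proposition \ref{prop-ap2}, it exists for all $s\ge s_1$, and
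\[
\|W(s)\|_{L^\infty}\lesssim\|W(s)\|_{m,p}\lesssim e^{bs}\to0 .
\]
Since $\hat V\to\bar V$ uniformly, this is the asserted convergence. The bound for $(\eta,\T)$, and hence their positivity, follows from Lemma \ref{lem-pol}. Translating time by $T=e^{-rs_1}/r$ completes the proof of Theorem \ref{thm2}.\qed

\appendix
\section{Appendix}
\subsection{A shooting argument}
The first lemma is a standard criterion for quasi-compactness. The second is a version of the topological argument used, for example, in \cite{MRRS,CGSS}.

\begin{lemma}\label{lem-dich}
Let $e^{s\A}$ be a strongly continuous semigroup on a real Hilbert space $X$, and let $\mathcal{C}$ be a compact operator from $X$ into a Hilbert space. Suppose that, in an equivalent Hilbert norm,
\[
\|e^{\A}W\|_X^2\le e^{2\beta}\|W\|_X^2+C\int_0^1\|\mathcal{C}e^{s\A}W\|^2ds\qquad\text{for all }W\in X .
\]
Then, for all $b>\beta$ outside a countable set, there is a finite-rank projection $\Pi$ commuting with the semigroup such that $e^{s\A}$ is invertible on $\Pi X$ and
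\begin{equation}\label{dich}
\|e^{-bs}e^{s\A}(\mathrm{Id}-\Pi)\|_{X\to X}+\|e^{bs}e^{-s\A}\Pi\|_{X\to X}\le Ce^{-s/C},\qquad s\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
If $W_n\rightharpoonup0$ and $\|W_n\|_X\le1$, dominated convergence gives $\limsup\|e^{\A}W_n\|_X\le e^\beta$. Thus the essential norm of $e^\A$ is at most $e^\beta$, and its spectrum in $\{|z|>e^\beta\}$ consists of isolated eigenvalues of finite algebraic multiplicity; see \cite[Chapter IV]{EN}. Choose $b$ such that there is no spectrum on $\{|z|=e^b\}$, and let $\Pi$ be the Riesz projection for $\{|z|>e^b\}$. It is real, and \eqref{dich} follows from the spectral radius formula.
\end{proof}

\begin{lemma}\label{lem-shoot}
Assume \eqref{dich}, and let $\cR:\Pi X\to X$ be linear with $\Pi\cR=\mathrm{Id}$. There is $C_*\ge1$ such that the following holds for all $\vartheta>0$ and $s_1<s_2$. For $\zeta\in\Pi X$ with $\|\zeta\|_X\le2\vartheta$, let $W_\zeta$ be a mild solution of
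\[
W_s=\A W+N_\zeta,\qquad W(s_1)=e^{bs_1}\cR\zeta,
\]
on an interval $[s_1,s^+(\zeta))$. Assume that
\begin{enumerate}
\item[(a)] $s^+$ is lower semicontinuous, and $W_\zeta(s)\in X$ is continuous in $(s,\zeta)$;
\item[(b)] if $s'\le\min\{s_2,s^+(\zeta)\}$ and $\|W_\zeta(s)\|_X\le C_*\vartheta e^{bs}$ on $[s_1,s')$, then $s'<s^+(\zeta)$ and $\|e^{-bs}N_\zeta\|_{L^2(s_1,s';X)}\le\vartheta/C_*$.
\end{enumerate}
Then, for every $\xi\in\Pi X$ with $\|\xi\|_X\le\vartheta/C_*$, there is $\zeta$ such that $s^+(\zeta)>s_2$, $\|W_\zeta(s)\|_X\le C_*\vartheta e^{bs}$ on $[s_1,s_2]$, and $\Pi W_\zeta(s_2)=e^{bs_2}\xi$.
\end{lemma}
\begin{proof}
Let $w_\zeta(s)=e^{-bs}\Pi W_\zeta(s)$ and $n=\|e^{-bs}N_\zeta\|_{L^2(s_1,s';X)}$. We use Duhamel's formula forward from $s_1$ on $\ker\Pi$ and backward from $s'$ on $\Pi X$. By \eqref{dich}, there is $C_2\ge1$ such that, for $s_1\le s\le s'$,
\begin{equation}\label{duh}
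e^{-bs}\|(\mathrm{Id}-\Pi)W_\zeta(s)\|_X\le C_2(\vartheta+n),\qquad \|w_\zeta(s)\|_X\le C_2\big(\|w_\zeta(s')\|_X+n\big).
\end{equation}
Take $C_*=2C_2+3$. As long as $s\le s_2$ and $\|w_\zeta\|_X\le2\vartheta$, a continuity argument based on (b) and \eqref{duh} shows that the solution continues, with
\[
\|W_\zeta(s)\|_X\le(2+2C_2)\vartheta e^{bs},\qquad n\le\vartheta/C_* .
\]
The function
\[
\varphi_\zeta(s)=\max_{[s_1,s]}\|w_\zeta\|_X+\vartheta\,\frac{s-s_1}{s_2-s_1}
\]
is jointly continuous and strictly increasing in $s$. Let $s_*(\zeta)$ be the first time at which $\varphi_\zeta=2\vartheta$ or $s=s_2$. Then $s_*<s^+$, and $s_*$ is continuous. The map $\zeta\mapsto w_\zeta(s_*(\zeta))$ sends the closed ball of radius $2\vartheta$ continuously into itself and is the identity on the boundary. By Brouwer's theorem it is onto. For a preimage $\zeta$ of $\xi$, \eqref{duh} gives $\max_{[s_1,s_*]}\|w_\zeta\|_X\le2C_2\vartheta/C_*<\vartheta$. Hence $\varphi_\zeta(s_*)<2\vartheta$, and so $s_*=s_2$.
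\end{proof}

\subsection{Small data for $L=1$ and $\fz=0$}
The next lemma is a case of the small-data theory of \cite{WW,LWW,EL}. The weight of $\eta$ in the energy of \cite{LWW} vanishes for these parameters, so we recall the argument and add an estimate for $q$.

\begin{lemma}\label{lem-small}
Let $L=1$ and $\fz=0$. If $\mathcal{N}=\|(V-\tilde V,Z-\tilde Z)\|_{H^3}$ is sufficiently small at some time $t_0$, then the solution of \eqref{sys} exists for all $t\ge t_0$, and $\mathcal{N}(t)\le C\mathcal{N}(t_0)$.
\end{lemma}
\begin{proof}
Here $\tilde M=0$ and $c=0$. Let
\[
d_1=\mu\|\nabla u\|_{H^3}^2+\|M\|_{H^4}^2,\qquad d_2=\|\nabla u\|_{H^2}^2,\qquad d_3=\|\nabla\sigma\|_{H^2}^2,\qquad d_4=\|\nabla q\|_{H^3}^2 .
\]
The function $g=q-\tilde q\rho/\tilde\rho$ satisfies $g_t+\dv(gu)=\Delta q-\kappa' g$. The equations give
\begin{align*}
&\frac d{dt}\Big(\|V-\tilde V\|_{H^3}^2+\frac{\|M\|_{H^3}^2}{2\tilde\rho\tilde q}\Big)+C^{-1}d_1\le\mathrm{Err},\\
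&\frac d{dt}\langle u,\dv M\rangle_{H^2}+C^{-1}d_2\le C\big(d_1+\sqrt{d_1d_3}\big)+\mathrm{Err},\\
&\frac d{dt}\langle u,\nabla\sigma\rangle_{H^2}+C^{-1}d_3\le C(d_1+d_2)+\mathrm{Err},\\
&\frac d{dt}\big(\|g\|^2+\|\nabla q\|_{H^2}^2\big)+C^{-1}d_4\le C(d_2+d_3)+\mathrm{Err}.
\end{align*}
The errors come from the nonlinear terms and satisfy $\mathrm{Err}\le C\mathcal{N}\sum_id_i$. This follows from the symmetry of $\cQ$ and the Sobolev inequalities, as in \cite[Section 3]{LWW}. We add the four inequalities with weights $1,\epsilon^2,\epsilon^3,\epsilon^4$, where $\epsilon$ is small. The resulting functional is equivalent to $\mathcal{N}^2$ and does not increase while $\mathcal{N}$ is small. Proposition \ref{prop-loc} completes the proof. For \eqref{IOB}, the terms containing $\sigma$ are omitted.
\end{proof}

\end{document}
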